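# On a conjecture concerning flattenings of polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Ovsienko and Tabachnikov that a strictly convex polygon in $\mathbb{RP}^d$ meeting a hyperplane with multiplicity $k$ has at least $k$ flattenings. More precisely, we i) find where these flattenings lie relative to the intersection points, and ii) show that there are no other restrictions. The same method gives a tennis ball theorem for projections of strictly convex curves to spheres of any even dimension.

## §1. Introduction and results

We first fix the terminology, following [OT]. A closed polygon $P\subset\mathbb{RP}^d$, $d\ge2$, with $N\ge d+1$ vertices is given by vectors $v_i\in\mathbb R^{d+1}$, $i\in\mathbb Z$, with $v_{i+N}=\pm v_i$ (the same sign for all $i$). Its $i$-th edge is the projectivization of the segment $[v_i,v_{i+1}]$. Polygons are assumed *generic*, i.e. any $d+1$ distinct vertices are linearly independent.

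The *multiplicity* of the intersection of $P$ with a hyperplane $H$ is the largest number of points in which $P$ meets hyperplanes that are arbitrarily close to $H$ and avoid the vertices. If $H=\{f=0\}$ itself avoids the vertices, this is the number of sign changes of $f(v_i)$ per period.

**Main definition.** $P$ is *strictly convex* if any $d-1$ of its vertices lie on a hyperplane meeting $P$ with multiplicity $d-1$.

Call a sequence *twisted* if $a_{i+N}=(-1)^{d+1}a_i$. Since the multiplicity $d-1$ occurs, the sequence $v_i$ of a strictly convex polygon is twisted. So is the sequence
$$\Delta_i=\det(v_i,v_{i+1},\dots,v_{i+d}).$$

**Definition.** A *flattening* of $P$ is an index $i$ mod $N$ with $\Delta_i\Delta_{i+1}<0$.

For $d=2$ the flattenings are the inflection edges. For $d=3$ they are the sign changes of the discrete torsion.

The smooth prototypes of these notions are due to Barner [Ba]. He proved that a strictly convex curve meeting a hyperplane $k$ times has at least $k$ flattenings, and so always at least $d+1$; see also [A2]. Ovsienko and Tabachnikov [OT] proved the bound $d+1$ for polygons. They deduced from it discrete versions of the four-vertex, six-vertex and Ghys theorems, and proposed the following.

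**Conjecture on flattenings** [OT]**.** A strictly convex polygon in $\mathbb{RP}^d$ that meets a hyperplane with multiplicity $k$ has at least $k$ flattenings.

The discrete Möbius and tennis ball theorems, also conjectured in [OT], were obtained by Panina [Pa]. We know of no earlier proof of the conjecture above. Our first result is

**Theorem A.** *The conjecture on flattenings holds for all $d$, $N$ and $k$.*

In fact one can list all possible mutual positions of intersection points and flattenings. Let $H$ avoid the vertices and cross the edges with numbers
$$\dots<e_0<e_1<\dots,\qquad e_{j+k}=e_j+N .$$
Necessarily $k\equiv d+1 \pmod 2$. (For $k=0$ this set of edges is empty.)

**Theorem B.** *Fix such a set of edges and a twisted sequence of signs $s_i$. A strictly convex $N$-gon with $\operatorname{sign}\Delta_i=s_i$ and a hyperplane crossing exactly these edges exist if and only if the following holds.*

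*i) For $k\le d-1$: the sequence $s_i$ changes sign at least $d+1$ times per period.*

*ii) For $k\ge d+1$: there are integers $\dots<i_0<i_1<\dots$ with $i_{j+k}=i_j+N$ such that, for all $j$,*
$$e_j\le i_j\le e_{j+d-1}-d+1,\qquad s_{i_{j+1}}=-s_{i_j}.\tag{$\star$}$$

In particular, taking $i_j=e_j$ shows that Theorem A is sharp for all admissible $N\ge k\ge d+1$.

To state the last result, recall Segre's theorem [Se]: an embedded closed curve in $S^2$ that lies in no hemisphere has at least four inflections. It contains Arnold's tennis ball theorem [A1]. For a closed polygon in $\mathbb R^d$ with vertices $p_i$, the flattenings of its radial projection to $S^{d-1}$ are the sign changes of $\det(p_i,\dots,p_{i+d-1})$.

**Theorem C.** *Let $d$ be odd and let $P\subset\mathbb R^d\subset\mathbb{RP}^d$ be strictly convex. Assume that the origin lies in the convex hull of $P$, and on no hyperplane spanned by vertices. Then the radial projection of $P$ to $S^{d-1}$ has at least $d+1$ flattenings.*

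For $d=3$ this covers fewer curves than Segre's theorem. Its point is that it holds for every odd $d$.

**Remarks.** Deleting vertices one at a time is the method of [OT]. What we add is the choice of the vertices to be kept, control of the positions of the flattenings, and the converse. Condition $(\star)$ is modelled on the interlacing condition of Schoenberg and Whitney [SW]. The matrix used in §3 has the shape of the totally positive collocation matrices of discrete splines, cf. [Ji].

The paper is organized as follows. §§2–4 contain the proofs of Theorems A, B and C respectively. §5 gives applications and two problems.

## §2. Proof of Theorem A

The idea is to keep one vertex between every two consecutive intersection points and delete all the others. The determinants of the remaining polygon alternate in sign, and each of these signs can be traced back to $P$. This gives the following statement.

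**Proposition 1.** *Let $P$ be strictly convex, and let a hyperplane avoiding the vertices cross $k\ge d+1$ edges $e_j$. Then $(\star)$ holds for $s_i=\operatorname{sign}\Delta_i$.*

We need three lemmas. Given $y_0<\dots<y_{d+1}<y_0+N$, let $c_r$ be the determinant of $v_{y_0},\dots,v_{y_{d+1}}$ with $v_{y_r}$ omitted. Then
$$\sum_{r=0}^{d+1}(-1)^rc_r\,v_{y_r}=0.\tag{1}$$

**2.1. Lemma.** *If $P$ is strictly convex, then*

*1) the sequence $c_0,\dots,c_{d+1}$ changes sign at most once;*

*2) the coefficients of any nontrivial linear relation among $v_1,\dots,v_N$ change sign at least $d$ times, zeros being ignored.*

*Proof.* Fix $0\le a<b<g\le d+1$. Let $\{f=0\}$ be a hyperplane of multiplicity $d-1$ through the vertices $v_{y_r}$ with $r\ne a,b,g$.

The form $f$ vanishes at no more than $d$ vertices, and these are independent. So a small perturbation of $f$ can take any prescribed signs at them. Give each zero of the sequence $f(v_i)$ the sign opposite to that of its predecessor. This produces a sign change just before every zero. As the multiplicity is $d-1$, there are no further zeros and no further sign changes.

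Hence two nonzero terms of $f(v_i)$ have the same sign exactly when an even number of zeros lies between them. Up to a common sign, the signs of $f$ at $v_{y_a},v_{y_b},v_{y_g}$ are therefore $(-1)^a,(-1)^{b-1},(-1)^{g-2}$. Applying $f$ to (1) gives
$$c_b\,|f(v_{y_b})|=c_a\,|f(v_{y_a})|+c_g\,|f(v_{y_g})|.$$
Thus $c_b$ cannot differ in sign from both $c_a$ and $c_g$. This proves 1).

By 1), the coefficients of (1) change sign at least $d$ times. For every nontrivial relation there is a relation of minimal support whose nonzero coefficients have the same signs as the corresponding coefficients of the given one. By genericity, a relation of minimal support is a multiple of a relation (1). This proves 2). ∎

Now let $\{f=0\}$ be the hyperplane of Proposition 1. Split $\mathbb Z$ into the *blocks*
$$B_j=\{e_{j-1}+1,\dots,e_j\}.$$
We may assume that $f(v_i)$ has sign $(-1)^j$ for $i\in B_j$.

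**2.2. Lemma.** *The sign*
$$\eta_j=\operatorname{sign}\det(v_{x_j},\dots,v_{x_{j+d}}),\qquad x_l\in B_l,$$
*does not depend on the choice of the $x_l$, and $\eta_{j+1}=-\eta_j$.*

*Proof.* Since $k\ge d+1$, the blocks $B_j,\dots,B_{j+d}$ lie within one period. Consider two choices that differ only in the block $B_{j+r}$. Together they form a sequence $y_0<\dots<y_{d+1}$, and the two determinants are $c_r$ and $c_{r+1}$.

If these had opposite signs, this would be the only sign change of $c_0,\dots,c_{d+1}$, by Lemma 2.1. Then all the numbers $(-1)^sc_sf(v_{y_s})$ would have the same sign, contradicting (1). So $\eta_j$ is well defined.

Suppose $k>d+1$, and put $y_s=x_{j+s}$ for $0\le s\le d+1$. If $\eta_j=\eta_{j+1}$, then $c_{d+1}$ and $c_0$ have the same sign, and hence so do all the $c_s$. Again all the numbers $(-1)^sc_sf(v_{y_s})$ have the same sign, which is impossible.

If $k=d+1$, take $x_{j+d+1}=x_j+N$. Twistedness and a cyclic permutation of the columns give $\eta_{j+1}=(-1)^{d+1}(-1)^d\eta_j=-\eta_j$. ∎

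**2.3. Lemma.** *For any $j\le j'$ there are integers*
$$e_j\le n_j<n_{j+1}<\dots<n_{j'}\le e_{j'+d-1}-d+1$$
*with $\operatorname{sign}\Delta_{n_l}=\eta_l$.*

*Proof.* Choose $x_l\in B_l$ for $j\le l\le j'+d$, taking $x_j=e_j$ and $x_{j'+d}=e_{j'+d-1}+1$. Start with the list of all integers from $x_j$ to $x_{j'+d}$, and delete one at a time those different from the $x_l$. To each list attach the word formed by the signs of the determinants of its $(d+1)$-tuples of consecutive terms.

We claim that, when a term $y$ is deleted, the $p$-th letter of the new word equals the $p$-th or the $(p+1)$-st letter of the old word. This is clear if the $p$-th new tuple lies on one side of $y$. Otherwise this tuple comes from $d+2$ consecutive old terms $y_0<\dots<y_{d+1}$ by omitting an interior term $y=y_b$.

Here $y_{d+1}<y_0+N$. Indeed, otherwise the open interval $(y_0,y_{d+1})$ would contain $k-1\ge d$ whole blocks. It would then contain $d$ of the $x_l$ in addition to $y$, whereas it contains only $d$ terms of the list. So Lemma 2.1 applies, and $c_b$ has the sign of $c_{d+1}$ or of $c_0$. This proves the claim.

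Each deletion thus gives a nondecreasing, letter-preserving map from the positions of the new word to those of the old word. The first word is
$$\operatorname{sign}\Delta_i,\qquad e_j\le i\le e_{j'+d-1}-d+1,$$
and the last word is $\eta_j,\dots,\eta_{j'}$. The composite map is strictly increasing because the last word alternates. ∎

*Proof of Proposition 1.* It remains to make the choice in Lemma 2.3 periodic. Fix $j_0$. For $l\ge j_0$ define $g_l$ recursively as the least integer such that
$$g_l\ge e_l,\qquad g_l>g_{l-1}\ \ (\text{if } l>j_0),\qquad \operatorname{sign}\Delta_{g_l}=\eta_l .$$
It exists because $\Delta_i$ is twisted and, by Lemma 2.3, takes both signs.

Given $l$, let $j$ be the largest index in $[j_0,l]$ for which $j=j_0$ or $g_{j-1}<e_j$. Then $g_j$ is the least integer $\ge e_j$ with the required sign. For $j<m\le l$, the number $g_m$ is the least integer $>g_{m-1}$ with the required sign. Comparing with the integers given by Lemma 2.3 for the pair $j\le l$, we get $g_m\le n_m$ by induction. Hence
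$$e_l\le g_l\le e_{l+d-1}-d+1 .$$

When $j_0$ decreases, no $g_l$ decreases. So $g_l$ stabilizes at some $i_l$ as $j_0\to-\infty$. The construction commutes with the shift $l\mapsto l+k$, $i\mapsto i+N$, and therefore $i_{l+k}=i_l+N$. These integers satisfy $(\star)$. ∎

*Proof of Theorem A.* By the definition of multiplicity we may assume that the hyperplane avoids the vertices. If $k\ge d+1$, then $(\star)$ gives at least $k$ sign changes of $\Delta_i$ per period.

A linear form with alternating signs at $v_1,\dots,v_{d+1}$ and no zeros at the vertices crosses at least $d+1$ edges, by twistedness. So there are always at least $d+1$ flattenings. This covers the case $k<d+1$. ∎

## §3. Proof of Theorem B

The necessity of both conditions was proved in §2. For sufficiency in case ii), we first construct a degenerate polygon with $\Delta_i=0$ for all $i$ other than the $i_j$. Then we perturb it.

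**Some notation.** Call a twisted sequence $u_i\in\mathbb R^d$ *convex* if
$$\det(u_{y_1},\dots,u_{y_d})>0\quad\text{for } y_1<\dots<y_d<y_1+N .$$

**3.1. Lemma.** *If $u_i$ is convex and $f_i$ is a twisted real sequence, then the polygon $v_i=(u_i,f_i)$, if generic, is strictly convex.*

*Proof.* The form $\det(u_{y_1},\dots,u_{y_{d-1}},u)$ vanishes only at the $d-1$ chosen vertices. Across a run of $z$ consecutive zeros its sign is multiplied by $(-1)^z$. So a small perturbation has at most $z$ sign changes on the corresponding $z+1$ edges, and this number is attained. There are no sign changes elsewhere. ∎

Assume now that $k\ge d+1$ and that $(\star)$ holds. We call the $i_j$ *knots*. Put
$$q_m=(1,m,\dots,m^{d-1})\quad\text{for } 1\le m\le k,\qquad q_{m+k}=(-1)^{d+1}q_m .$$
This is a convex sequence, with $k$ in place of $N$. Let $Q_m=(q_m,(-1)^m)$. Then $Q_{m+k}=(-1)^{d+1}Q_m$, and expansion along the last coordinate gives
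$$\operatorname{sign}\det(Q_l,\dots,Q_{l+d})=(-1)^{l+d}.\tag{2}$$

Define
$$\alpha(i)=\min\{m: i_m\ge i\},\qquad \beta(i)=\alpha(i-d+1)+d-1 .$$
Then $\alpha(i+N)=\alpha(i)+k$. The difference $\alpha(i+1)-\alpha(i)$ equals $1$ if $i$ is a knot and $0$ otherwise. Say that $m$ is *admissible for $i$* if $\alpha(i)\le m\le\beta(i)$.

Let $b=b(i)$ be the number of the block containing $i$. By $(\star)$,
$$i\le e_b\le i_b,\qquad i_{b-d}\le e_{b-1}-d+1\le i-d .$$
These inequalities say that $b(i)$ is admissible for $i$.

Choose a strictly increasing real sequence $\tau_i$ with $\tau_{i+N}=\tau_i+k$ and $|\tau_i-b(i)|<1/2$.

**3.2. Main construction.** For small $t>0$ put
$$v_i=(u_i,f_i)=\sum_{m=\alpha(i)}^{\beta(i)}t^{(m-\tau_i)^2}\,Q_m .$$
This sequence is twisted.

**3.3. Lemma.** *For all sufficiently small $t$,*

*1) $\operatorname{sign}f_i=(-1)^{b(i)}$;*

*2) the sequence $u_i$ is convex;*

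*3) $\Delta_i=0$ if $i$ is not a knot, and $\operatorname{sign}\Delta_{i_l}=(-1)^{l+d}$.*

*Proof.* Item 1) holds because the term $m=b(i)$ has the smallest exponent.

For the other two items we use an exchange rule. Let $y<y'$, and let $m>m'$ be admissible for $y$ and $y'$ respectively. Since $\alpha$ and $\beta$ are nondecreasing, $m'$ is admissible for $y$ and $m$ is admissible for $y'$. Exchanging them lowers the total exponent of $t$ by
$$2(m-m')(\tau_{y'}-\tau_y)>0 .$$

To prove 2), take $y_1<\dots<y_d<y_1+N$ and expand $\det(u_{y_1},\dots,u_{y_d})$ multilinearly. The nonzero terms correspond to admissible tuples $(m_1,\dots,m_d)$ with distinct residues mod $k$. Extend both tuples by $y_{s+d}=y_s+N$ and $m_{s+d}=m_s+k$.

There is at least one nonzero term. Indeed, put
$$m_s=\max_{r\le s}\big(\alpha(y_r)+s-r\big).$$
Since $k>d$, the maximum is attained with $s-r\le d-1$. The sequence $m_s$ is strictly increasing, $m_{s+d}=m_s+k$, and $m_s\ge\alpha(y_s)$. For $0\le s-r\le d-1$ we have $y_r\le y_s-(s-r)$, so
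$$\alpha(y_r)\le\alpha(y_s-d+1)+d-1-(s-r).$$
Hence $m_s\le\beta(y_s)$, as required.

By the exchange rule, a nonzero term of smallest exponent satisfies $m_s<m_{s+1}$ for $1\le s\le d$. Thus $m_1<\dots<m_d<m_1+k$, and the term is positive. This proves 2).

To prove 3), note that $v_i,\dots,v_{i+d}$ involve only the vectors $Q_m$ with
$$\alpha(i)\le m\le\beta(i+d)=\alpha(i+1)+d-1 .$$
If $i$ is not a knot, there are only $d$ such vectors, so $\Delta_i=0$.

If $i=i_l$, these vectors are $Q_l,\dots,Q_{l+d}$. For $0\le s\le d$ the index $l+s$ is admissible for $i+s$, because
$$\alpha(i+s)\le l+s,\qquad \beta(i+s)\ge\alpha(i+1)-(d-s)+d-1=l+s .$$
By the exchange rule, this choice gives the unique leading term of $\Delta_i$. Its sign is given by (2). ∎

Fix such a $t$. For a twisted real sequence $g$, let $\Delta_i(g)$ be the determinant of the vectors $(u_i,g_i),\dots,(u_{i+d},g_{i+d})$. It is linear in $g$.

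**3.4. Lemma.** *The $N-k$ numbers $\Delta_i(g)$, where $i$ runs over the non-knots of one period, can be prescribed arbitrarily.*

*Proof.* Twisted sequences form an $N$-dimensional space. So it suffices to show that those with $\Delta_i(g)=0$ at all non-knots form a space of dimension at most $k$.

For such a $g$ and each $l$ there is a unique linear form $\phi_l$ on $\mathbb R^d$ with
$$g_i=\phi_l(u_i)\quad\text{for } i_l<i<i_{l+1}+d ,$$
because any $d$ consecutive $u_i$ form a basis. Clearly $\phi_{l+k}=\phi_l$.

The difference $\phi_l-\phi_{l-1}$ vanishes at $u_{i_l+1},\dots,u_{i_l+d-1}$. These vectors are independent and lie in the span of $q_{l+1},\dots,q_{l+d-1}$. Hence
$$\phi_l-\phi_{l-1}=a_lh_l,\qquad h_l=\det(q_{l+1},\dots,q_{l+d-1},\,\cdot\,).$$
So $g$ is determined by $\phi_0$ and by numbers $a_1,\dots,a_k$ subject to $\sum_{l=1}^k a_lh_l=0$.

The forms $h_1,\dots,h_d$ are independent, since $h_l(q_l)\ne0$ and $h_l(q_m)=0$ for $l<m\le d$. The dimension is therefore at most $d+(k-d)=k$. ∎

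To finish case ii), replace $f$ by $-f$ if necessary, so that $\operatorname{sign}\Delta_i(f)=s_i$ at the knots. Choose $g$ with $\Delta_i(g)=s_i$ at the non-knots. For small $\lambda>0$ the vectors $(u_i,f_i+\lambda g_i)$ have $\operatorname{sign}\Delta_i=s_i$ for all $i$. Their last coordinate changes sign exactly on the edges $e_j$.

These conditions and the convexity of $u_i$ are open. So they survive a small perturbation that makes the polygon generic. By Lemma 3.1 the resulting polygon is strictly convex.

In case i), apply case ii) to the set of edges on which $s_i$ changes sign, taking the knots equal to the numbers of these edges. This gives a strictly convex polygon with $\operatorname{sign}\Delta_i=s_i$.

Let $\sigma_i$ be a twisted sequence of signs that changes exactly on the $k\le d-1$ prescribed edges. Suppose that no linear form $f$ has $\operatorname{sign}f(v_i)=\sigma_i$ for all $i$. By the separation theorem, some nontrivial nonnegative combination of $\sigma_1v_1,\dots,\sigma_Nv_N$ vanishes. This relation has at most $d-1$ sign changes, contradicting Lemma 2.1. Theorem B is proved. ∎

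## §4. Proof of Theorem C

Put $v_i=(1,p_i)$ and $O=(1,0)$. We have to count the cyclic sign changes of $\det(O,v_i,\dots,v_{i+d-1})$.

By Carathéodory's theorem and the genericity assumption, there is a set $S$ of $d+1$ vertices with
$$O=\sum_{i\in S}\mu_iv_i,\qquad\mu_i>0 .$$
We delete the vertices outside $S$ one at a time. Item 2) of Lemma 2.1 is inherited by every subset of the vertices. Since $d$ is odd, it says that each nontrivial relation has at least $d+1$ cyclic sign changes.

**4.1. Lemma.** *Deleting a vertex outside $S$ does not increase the number of flattenings of the projection.*

*Proof.* Let $y_0,\dots,y_d$ be consecutive vertices of the current polygon, and let the deleted vertex be $y_b$ with $0<b<d$. Let $c_r$ be the determinant of $O,v_{y_0},\dots,v_{y_d}$ with $v_{y_r}$ omitted. As in Lemma 2.3, it suffices to show that $c_0c_d>0$ implies $c_0c_b>0$.

Write $O=\sum a_rv_{y_r}$. By Cramer's rule, $a_r$ is a fixed nonzero multiple of $(-1)^rc_r$. Since $d$ is odd, $a_0a_d<0$. By symmetry we may assume $a_0>0>a_d$.

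Subtracting the two expressions for $O$ gives a relation with coefficients $a-\mu$. Its coefficient at $y_b$ is $a_b\ne0$, because $y_b\notin S$. Its positive coefficients can occur only at $y_0,\dots,y_{d-1}$.

To have $d+1$ cyclic sign changes, the relation must have the signs $+,-,+,\dots,+$ at these $d$ vertices. Hence $\operatorname{sign}a_b=(-1)^b$, that is, $c_0c_b>0$. ∎

When only $S$ remains, we have $a_r=\mu_{y_r}>0$, so $c_0,\dots,c_d$ alternate. A cyclic permutation of $d$ columns is even. Therefore the $c_r$ are exactly the determinants of the consecutive $d$-tuples, and they change sign $d+1$ times around the polygon. Theorem C follows. ∎

**4.2. Corollary.** *Let $d\ge3$ be odd, and let $\gamma:\mathbb R/\mathbb Z\to\mathbb R^d$ be a smooth embedded curve. Assume that any $d-1$ of its points lie on a hyperplane which crosses $\gamma$ at these points and meets it nowhere else. If the origin is interior to the convex hull of $\gamma$, then*
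$$W=\det(\gamma,\gamma',\dots,\gamma^{(d-1)})$$
*has at least $d+1$ zeros, counted with multiplicity.*

*Proof.* As $h=1/N\to0$, the functions
$$W_h(x)=h^{-d(d-1)/2}\det\big(\gamma(x),\gamma(x+h),\dots,\gamma(x+(d-1)h)\big)$$
converge to $W$ with all derivatives. Suppose $W$ has at most $d$ zeros, counted with multiplicity. By Rolle's theorem, so does $W_h$ for small $h$.

Choose $x$ so that $W_h(x+ih)\ne0$ for all $i$. For small $h$ the origin is interior to the convex hull of the points $\gamma(x+ih)$.

Any $d-1$ of these points are affinely independent. Indeed, if one lay in the affine span of the others, the hyperplane chosen for the others and one further point would contain $d$ points of $\gamma$. So the hyperplanes in the hypothesis persist, with their sign patterns on the vertices, under a small generic perturbation of the inscribed polygon. The perturbed polygon is strictly convex, and its projection has at most $d$ flattenings. This contradicts Theorem C. ∎

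## §5. Applications and problems

The three discrete vertex theorems of [OT] come from three strictly convex polygons. Theorem A strengthens each of them. All data below are assumed generic.

**Circles and conics.** Call three (resp. five) consecutive vertices of a convex plane polygon *extremal* if the two neighbouring vertices lie on the same side of the circle (resp. conic) through them.

Lift the polygon by $(1,x,y,x^2+y^2)$ (resp. by all monomials of degree at most $2$). The lift is strictly convex, as one sees from the line through two vertices (resp. a pair of lines through four). Its flattenings are the extremal tuples. Hence, *if the sequence of vertices changes side of some circle (resp. conic) $k$ times, there are at least $k$ extremal triples (resp. quintuples).*

**Cross-ratios.** Take two cyclically ordered $N$-tuples in $\mathbb{RP}^1$ and lift them to convex sequences $x_i,y_i\in\mathbb R^2$. The polygon $x_i\otimes y_i$ in $\mathbb{RP}^3$ is strictly convex, as the forms $\det(x_a,x)\det(y_b,y)$ show.

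Up to a common sign, its $\Delta_i$ has the sign of the difference between the cross-ratios of $x_i,\dots,x_{i+3}$ and of $y_i,\dots,y_{i+3}$. Hence, *if $\det(Ax_i,y_i)$ changes sign $k$ times for some $A\in GL_2(\mathbb R)$, then this difference changes sign at least $k$ times.*

We close with two questions that the above arguments do not answer.

**Problem.** Which of the configurations allowed by Theorem B occur for the three special families of this section?

**Problem.** Find a hypothesis under which Theorem C remains true for all odd $d$ and which, for $d=3$, only requires the spherical polygon to be embedded and to lie in no hemisphere.
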